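\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathfrak E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic equivalence for regression with Gauss--Markov errors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dette and Kroll showed that regression with errors given by the increments of a Gauss--Markov process is asymptotically equivalent to its continuous time analogue, over Sobolev and H\"older classes of smoothness greater than $1/2$. We give a short proof, which rests on one elementary estimate for piecewise linear functions. It applies to every class satisfying the approximation condition of Brown and Low, bounded or not, and it lowers the H\"older index required of the noise coefficients from $\gamma>1/2$ to $\gamma>1/4$. We also show by an example that the abstract criterion of Dette and Kroll needs an additional hypothesis, and we prove a corrected version in a few lines.
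\end{abstract}

\section{Introduction}

The classical result of Brown and Low \cite{BL96} compares the regression model
\[
Y_{i,n}=f(i/n)+\eta_i,\qquad i=1,\dots,n,
\]
with independent standard normal errors, and the white noise model
\[
\dd Y_t=f(t)\,\dd t+n^{-1/2}\,\dd W_t,\qquad t\in[0,1].
\]
Let $\bar f_n$ be the step function with value $f(i/n)$ on $((i-1)/n,i/n]$. The two models are asymptotically equivalent over a class $\Theta$ as soon as
\begin{equation}\label{eq:BL}
\sqrt n\,\sup_{f\in\Theta}\|f-\bar f_n\|_2\to0 .
\end{equation}

For independent errors this theory is well developed. Rohde \cite{Ro04} studies the rate of the approximation, Rei\ss{} \cite{Re08} treats multivariate and random designs, and Jirak, Meister and Rohde \cite{JMR26} consider additive models. Less is known under dependence. Carter \cite{Ca09} works with noise that is decorrelated by a wavelet transform, and Schmidt-Hieber \cite{SH14} with fractional noise. Dette and Kroll \cite{DK21} take a Gauss--Markov process $\Xi_t=v(t)W_{q(t)}$ and compare
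\begin{equation}\label{eq:disc}
Y_{i,n}=f(i/n)+\sqrt n\,\bigl(\Xi_{i/n}-\Xi_{(i-1)/n}\bigr),\qquad i=1,\dots,n,
\end{equation}
with
\begin{equation}\label{eq:cont}
Y_t=\int_0^tf(s)\,\dd s+n^{-1/2}\,\Xi_t,\qquad t\in[0,1].
\end{equation}
Their main results \cite[Theorems 4.1 and 4.5]{DK21} state that these models are asymptotically equivalent over Sobolev and H\"older classes of smoothness greater than $1/2$, if $v$ and $q'$ are bounded away from zero and $v',q'$ are H\"older continuous with index $\gamma>1/2$. Both are deduced from an abstract criterion \cite[Theorem 3.1]{DK21}. All references to \cite{DK21} are to the arXiv version.

Our aim is to prove these results more simply. We show that
\[
\text{Le Cam distance of \eqref{eq:disc} and \eqref{eq:cont}}\ \le\ C\Bigl(\sqrt n\,\sup_{f\in\Theta}\|f-\bar f_n\|_2+n^{1/2-2\gamma}\Bigr)
\]
for every class $\Theta$, where $C$ depends only on the noise. So the condition \eqref{eq:BL} suffices unchanged whenever $\gamma>1/4$, and the Sobolev and H\"older theorems follow in a stronger form. The abstract criterion of \cite{DK21} is false in the generality in which it is stated. We give a counterexample and prove the criterion under one further condition on the noise, which holds in the setting of the Sobolev and H\"older theorems.

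The proof in \cite{DK21} follows the scheme of \cite{SH14}. It passes through two intermediate experiments, builds a path from the data by Kriging, and then checks two approximation conditions for each class. In the Sobolev case this takes a long series of Fourier and integral estimates. A second route, by reduction to \cite{BL96}, is sketched in \cite[Section 4.3]{DK21} for twice differentiable $q$. We know of no other proof. Our argument is as follows. Once $f$ is replaced by $\bar f_n$, both models are Gaussian shifts of dimension $n$. Their information matrices agree up to a factor $1+O(n^{-2\gamma})$, and so their Le Cam distance is $O(\sqrt n\,n^{-2\gamma})$. No Kriging is needed, and the function class enters only through \eqref{eq:BL}.

Several ingredients are borrowed. The passage to $\bar f_n$ and the use of sufficiency come from \cite{BL96}. Division by $v$ and the operator $D$ below appear in \cite[Sections 2.2 and 4.3]{DK21}. That the information lost by sampling is a squared projection error goes back to Sacks and Ylvisaker \cite{SY66}. The comparison of two Gaussian shifts through the eigenvalues of their covariances, and the aliasing bound for Sobolev classes, are modelled on \cite[Sections 3.1 and 2.3]{Re08}. What we add is the estimate \eqref{eq:key}, which makes this comparison available for Gauss--Markov noise.

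Section~\ref{s:GM} describes the noise and the associated white noise model. Section~\ref{s:cond} states the general results, and Section~\ref{s:classes} contains the applications and the counterexample. The proofs are in the Appendix. They use no result of \cite{DK21}.

\subsection*{Notation}
We put $t_i=i/n$ and $I_i=(t_{i-1},t_i]$, and often suppress the dependence on $n$. A \emph{step function} is constant on each $I_i$. A \emph{polygon} is the primitive, vanishing at $0$, of a step function. We write $F_f=\int_0^\cdot f$ and $\bar F_f=\int_0^\cdot\bar f_n$, so that $\bar F_f$ is a polygon. The norm of $L^2([0,1])$ is $\|\cdot\|_2$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the noise and, in Section~\ref{s:classes} and Appendix~\ref{app:B}, on the parameters of the class.

\section{The white noise model associated with a Gauss--Markov process}\label{s:GM}

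\subsection{Gauss--Markov processes}

We describe the noise through Doob's representation \cite{Do49,MM65}.

\begin{assumption}\label{ass:1}
The process $\Xi$ has continuous paths, $\Xi_0=0$, and $\Xi_t=v(t)W_{q(t)}$ for $t\in(0,1]$, where $W$ is a standard Brownian motion. The function $v$ is continuous and positive on $(0,1]$. The function $q$ is continuous and strictly increasing on $[0,1]$, with $q(0)=0$.
\end{assumption}

This is the setting of \cite[Theorem 3.1]{DK21}. The covariance kernel is $K(s,t)=v(s)v(t)q(s\wedge t)$. For concrete classes we need more regularity.

\begin{assumption}\label{ass:2}
In addition to Assumption~\ref{ass:1}, $v,q\in C^1([0,1])$, $\min v>0$, $\min q'>0$, and $v',q'$ are H\"older continuous with index $\gamma\in(0,1]$.
\end{assumption}

For $\gamma>1/2$ these are the conditions a)--c) of \cite[Theorems 4.1 and 4.5]{DK21}. The Ornstein--Uhlenbeck process started at zero, with $v(t)=e^{-t}$ and $q(t)=e^{2t}-1$, satisfies them with $\gamma=1$.

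\subsection{White noise in the time scale $q$}

Let $\|\cdot\|_q$ be the norm of $L^2(\dd q)=L^2([0,1],\dd q)$, and let $P$ be the orthogonal projection of this space onto the step functions. Thus $P$ averages over each $I_i$ with respect to $\dd q$. Define
\[
\Hc=\Bigl\{h=v\int_0^\cdot g\,\dd q:\ g\in L^2(\dd q)\Bigr\},\qquad Dh=g,\qquad\|h\|_\Hc=\|Dh\|_q .
\]
Since $DK(\cdot,t)=v(t)\mathbf 1_{[0,t]}$, we have $\langle h,K(\cdot,t)\rangle_\Hc=h(t)$. Hence $\Hc$ is the reproducing kernel Hilbert space of $\Xi$.

For $g\in L^2(\dd q)$ let $\Qb_g$ be the law of
\[
Z_t=\int_0^tg\,\dd q+n^{-1/2}W_{q(t)},\qquad t\in[0,1].
\]
Up to a change of time this is the usual white noise model. The Cameron--Martin formula \cite[Section 3.5]{KS91} reads
\[
\frac{\dd\Qb_g}{\dd\Qb_0}=\exp\Bigl(n\int_0^1g\,\dd Z-\frac n2\|g\|_q^2\Bigr).
\]
We use two of its consequences. The first follows from Pinsker's inequality $\|\Pb-\Qb\|_\TV^2\le\frac12\KL(\Pb,\Qb)$, where $\|\Pb-\Qb\|_\TV=\sup_A|\Pb(A)-\Qb(A)|$. The second follows from the factorization criterion.
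\begin{itemize}
\item[(W1)] $\|\Qb_g-\Qb_{\tilde g}\|_\TV\le\frac12\sqrt n\,\|g-\tilde g\|_q$.
\item[(W2)] Let $g=\sum_{j=1}^nc_j\phi_j$ with fixed, nonzero, orthogonal $\phi_j\in L^2(\dd q)$. Then the statistics $\|\phi_j\|_q^{-2}\int\phi_j\,\dd Z$, $j=1,\dots,n$, are jointly sufficient for $(c_j)$. They are independent with laws $\Nc\bigl(c_j,\,n^{-1}\|\phi_j\|_q^{-2}\bigr)$.
\end{itemize}

\section{General conditions for asymptotic equivalence}\label{s:cond}

\subsection{Comparison of experiments}

For dominated experiments $\E_k=(\Pb_k^f)_{f\in\Theta}$, $k=1,2$, on Polish sample spaces, the deficiency and the Le Cam distance are
\[
\delta(\E_1,\E_2)=\inf_R\sup_{f\in\Theta}\|R\Pb_1^f-\Pb_2^f\|_\TV,\qquad
\Delta(\E_1,\E_2)=\max\{\delta(\E_1,\E_2),\delta(\E_2,\E_1)\},
\]
where $R$ runs over Markov kernels. Experiments are \emph{equivalent} if $\Delta=0$, and two sequences are \emph{asymptotically equivalent} if $\Delta\to0$. We need three standard facts (see \cite{Ma16}). The distance $\Delta$ satisfies the triangle inequality. Passing to a sufficient statistic gives an equivalent experiment. On a common sample space, $\Delta\le\sup_f\|\Pb_1^f-\Pb_2^f\|_\TV$.

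\subsection{Sufficient conditions}

Let $\E_{1,n}$ and $\E_{2,n}$ be the experiments given by \eqref{eq:disc} and \eqref{eq:cont} for $f\in\Theta$, and put $\Delta_n(\Theta)=\Delta(\E_{1,n},\E_{2,n})$. Write $v_i=v(t_i)$, $\tau_i=q(t_i)-q(t_{i-1})$ and
\[
d_i=f(t_i)-n\int_{I_i}f,\qquad r_i=\frac1n\sum_{j\le i}d_j=\bar F_f(t_i)-F_f(t_i).
\]
The conditions (i) and (ii) of \cite[Theorem 3.1]{DK21} require, respectively, that
\[
A_n(f)=\frac1n\sum_{i=1}^n\frac{d_i^2}{v_i^2\tau_i}\qquad\text{and}\qquad
B_n(f)=n\inf_{\alpha\in\mathbb R^n}\Bigl\|F_f-\sum_{i=1}^n\alpha_iK(\cdot,t_i)\Bigr\|_\Hc^2
\]
tend to zero uniformly on $\Theta$. With the convention $r_0/v_0=0$, we also set
\[
A_n^*(f)=n\sum_{i=1}^n\frac1{\tau_i}\Bigl(\frac{r_i}{v_i}-\frac{r_{i-1}}{v_{i-1}}\Bigr)^2,\qquad
\kappa_n=\Bigl(\sum_{i=1}^nv_i^2\tau_i\Bigr)\sum_{i=2}^n\frac{(v_i^{-1}-v_{i-1}^{-1})^2}{\tau_i}.
\]

\begin{theorem}\label{thm:abstract}
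Let Assumption~\ref{ass:1} hold, and let $F_f\in\Hc$ for all $f\in\Theta$. Then
\[
\Delta_n(\Theta)\le\frac12\sup_{f\in\Theta}\bigl(A_n^*(f)+B_n(f)\bigr)^{1/2}
\qquad\text{and}\qquad A_n^*(f)\le(1+\sqrt{\kappa_n})^2A_n(f).
\]
In particular, conditions (i) and (ii) imply asymptotic equivalence if $\sup_n\kappa_n<\infty$.
\end{theorem}

If $v$ is constant, then $\kappa_n=0$. Under Assumption~\ref{ass:2}, $\kappa_n$ is bounded, because $\tau_i\asymp1/n$ and $|v_i^{-1}-v_{i-1}^{-1}|\lesssim1/n$. The hypothesis on $\kappa_n$ is absent from \cite{DK21}, and Section~\ref{s:counter} shows that it cannot simply be dropped.

Our main theorem does not depend on Theorem~\ref{thm:abstract}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:2} hold. For every class $\Theta$ of square integrable functions on $[0,1]$,
\[
\Delta_n(\Theta)\lesssim\sqrt n\,\sup_{f\in\Theta}\|f-\bar f_n\|_2+n^{1/2-2\gamma}.
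\]
In particular, if $\gamma>1/4$, then \eqref{eq:BL} implies asymptotic equivalence.
\end{theorem}

\section{Two function classes and a counterexample}\label{s:classes}

\subsection{Sobolev ellipsoids}

For $\beta>1/2$ and $L>0$, let $\Theta(\beta,L)$ consist of the real functions
\[
f(t)=\sum_{k\in\mathbb Z}\theta_ke^{-2\pi\mathrm ikt}\qquad\text{with}\qquad\sum_{k\in\mathbb Z}(1+|k|)^{2\beta}|\theta_k|^2\le L^2 .
\]
The series converges absolutely, since $\beta>1/2$.

\begin{theorem}\label{thm:sob}
Under Assumption~\ref{ass:2}, $\Delta_n(\Theta(\beta,L))\lesssim n^{1/2-\min\{\beta,1,2\gamma\}}$. The experiments are therefore asymptotically equivalent for $\beta>1/2$ and $\gamma>1/4$.
\end{theorem}

This contains \cite[Theorem 4.1]{DK21}, which is the case $\gamma>1/2$.

\subsection{H\"older classes}

For $0<\alpha\le1$, $L>0$ and $0<M\le\infty$, let $\mathcal F(\alpha,L,M)$ consist of the functions on $[0,1]$ with $|f(s)-f(t)|\le L|s-t|^\alpha$ and $\|f\|_\infty\le M$.

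\begin{theorem}\label{thm:hol}
Under Assumption~\ref{ass:2}, $\Delta_n(\mathcal F(\alpha,L,M))\lesssim n^{1/2-\min\{\alpha,2\gamma\}}$. The experiments are therefore asymptotically equivalent for $\alpha>1/2$, $\gamma>1/4$ and every $M\le\infty$.
\end{theorem}

This contains both parts of \cite[Theorem 4.5]{DK21}, where $\gamma>1/2$ and where $M=\infty$ is allowed only if $vq'$ is constant.

\begin{remark}
For $M=\infty$ one cannot in general argue through condition (ii). The class then contains all constants $c$, and $B_n(c)=c^2B_n(1)$. So (ii) forces the continuous function $DF_1(t)=(1-tv'(t)/v(t))/(v(t)q'(t))$ to be a step function, hence constant. If $vq'$ is constant, this happens only for constant $v$.
\end{remark}

\subsection{Non-equivalence under conditions (i) and (ii)}\label{s:counter}

\begin{theorem}\label{thm:counter}
Let $v(t)=1/(1+t)$ and $q(t)=1-(1-t)^5$. Let $\Theta=\{c\varphi:0\le c\le1\}$, where $\varphi(t)=(1-2t)_+(1-6t)$. Then Assumption~\ref{ass:1} and conditions (i) and (ii) hold, but
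\[
\limsup_{n\to\infty}\delta(\E_{2,n},\E_{1,n})\ge1/2 .
\]
\end{theorem}

Here the discrete data contain information that the path does not. They reveal the error of a Riemann sum, which can be read off precisely near $t=1$, where $q$ is very flat.

\begin{remark}
The first step in \cite[Appendix A]{DK21} replaces the means $f(t_i)$ in \eqref{eq:disc} by $n\int_{I_i}f$ and evaluates the resulting Kullback--Leibler divergence as $A_n(f)/2$. That computation conditions on the past of the noise, whereas the chain rule requires conditioning on past observations. The transformation in the proof of Lemma~\ref{lem:red} shows that the correct value is $A_n^*(f)/2$.
\end{remark}

\appendix

\section{Proofs for Section~\ref{s:cond}}

\subsection{Reduction to white noise}

Let $g_f$ be the step function determined by
\[
\int_0^{t_i}g_f\,\dd q=\bar F_f(t_i)/v_i,\qquad i=1,\dots,n.
\]
If $\bar F_f\in\Hc$, then $g_f=PD\bar F_f$, since $P$ preserves the integral over each $I_i$.

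\begin{lemma}\label{lem:red}
Let Assumption~\ref{ass:1} hold, and let $F_f\in\Hc$ for all $f\in\Theta$. Then $\E_{1,n}$ is equivalent to $(\Qb_{g_f})_{f\in\Theta}$, and $\E_{2,n}$ is equivalent to $(\Qb_{DF_f})_{f\in\Theta}$.
\end{lemma}

\begin{proof}
Dividing the path \eqref{eq:cont} by $v$ is invertible and produces the law $\Qb_{DF_f}$. The data \eqref{eq:disc} are in one-to-one correspondence with
\begin{equation}\label{eq:sums}
\frac1{nv_i}\sum_{j\le i}Y_{j,n}=\frac{\bar F_f(t_i)}{v_i}+n^{-1/2}W_{q(t_i)},\qquad i=1,\dots,n.
\end{equation}
This vector has the law of $(Z_{t_1},\dots,Z_{t_n})$ under $\Qb_{g_f}$. By (W2) with $\phi_j=\mathbf 1_{I_j}$, the latter is sufficient for $(\Qb_{g_f})_{f\in\Theta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

By Lemma~\ref{lem:red} and (W1), $\Delta_n(\Theta)\le\frac12\sqrt n\,\sup_f\|DF_f-g_f\|_q$. As $g_f$ is a step function,
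\[
n\|DF_f-g_f\|_q^2=n\|DF_f-PDF_f\|_q^2+n\|g_f-PDF_f\|_q^2 .
\]
The first term is $B_n(f)$, because the functions $DK(\cdot,t_i)=v_i\mathbf 1_{[0,t_i]}$ span the step functions. The second is $A_n^*(f)$, because the step function $g_f-PDF_f$ has $\dd q$-integral $r_i/v_i-r_{i-1}/v_{i-1}$ over $I_i$.

This integral equals $d_i/(nv_i)+r_{i-1}(v_i^{-1}-v_{i-1}^{-1})$, with no second summand for $i=1$. By the Cauchy--Schwarz inequality, $nr_i^2\le A_n(f)\sum_jv_j^2\tau_j$ for all $i$. Minkowski's inequality now gives $\sqrt{A_n^*(f)}\le\sqrt{A_n(f)}+\sqrt{\kappa_nA_n(f)}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\underline{First step: replacing $f$ by $\bar f_n$.}
Let $h$ be the primitive, vanishing at $0$, of a square integrable function. Then $h\in\Hc$ with $Dh=(h/v)'/q'$, and so
\[
Dh=ah'-bh,\qquad h'=vq'\,Dh+v'\int_0^\cdot Dh\,\dd q .
\]
Here $a=1/(vq')$ and $b=v'/(v^2q')$ are bounded and H\"older continuous with index $\gamma$. Since $\|h\|_\infty\le\|h'\|_2$ and $\|\cdot\|_q\asymp\|\cdot\|_2$, the two identities give
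\begin{equation}\label{eq:norm}
\|Dh\|_q\asymp\|h'\|_2 .
\end{equation}
Take $h=F_f-\bar F_f$. By Lemma~\ref{lem:red} and (W1),
\[
\Delta\bigl(\E_{2,n},(\Qb_{D\bar F_f})_{f\in\Theta}\bigr)\lesssim\sqrt n\,\sup_{f\in\Theta}\|f-\bar f_n\|_2 .
\]
By the same lemma, $\E_{1,n}$ is equivalent to $(\Qb_{PD\bar F_f})_{f\in\Theta}$. It remains to compare the drifts $g$ and $Pg$ for $g$ in the $n$-dimensional space $V=\{Dp:p\text{ a polygon}\}$.

\medskip
\noindent\underline{Second step: $P$ is almost the identity on $V$.}
Let $p$ be a polygon. On $I_i$ the slope $p'$ is constant, $p$ varies by at most $|p'|/n$, and $a,b$ vary by $O(n^{-\gamma})$. Hence $Dp=ap'-bp$ differs from its average on $I_i$ by at most a constant times $n^{-\gamma}(|p'|+\|p\|_\infty)$. Integrating and using \eqref{eq:norm}, we get
\begin{equation}\label{eq:key}
\|Dp-PDp\|_q\lesssim n^{-\gamma}\|p'\|_2\lesssim n^{-\gamma}\|Dp\|_q .
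\end{equation}
By Pythagoras' theorem, $(1-\eps)\|g\|_q^2\le\|Pg\|_q^2\le\|g\|_q^2$ for all $g\in V$, where $\eps=Cn^{-2\gamma}$. We may assume $\eps\le1/2$. The finitely many other $n$ are absorbed in the constant of the theorem, as $\Delta\le1$.

\medskip
\noindent\underline{Third step: comparing variances.}
Choose an orthonormal basis $\phi_1,\dots,\phi_n$ of $V$ that diagonalizes the quadratic form $\|Pg\|_q^2$. The $P\phi_j$ are then orthogonal, and $\lambda_j=\|P\phi_j\|_q^2\in[1-\eps,1]$. Write $g=\sum_jc_j\phi_j$, so that $Pg=\sum_jc_jP\phi_j$. By (W2), the experiments $(\Qb_g)_{g\in V}$ and $(\Qb_{Pg})_{g\in V}$ are equivalent to those with laws
\[
\bigotimes_{j=1}^n\Nc\Bigl(c_j,\frac1n\Bigr)\qquad\text{and}\qquad\bigotimes_{j=1}^n\Nc\Bigl(c_j,\frac1{n\lambda_j}\Bigr).
\]
Whatever the $c_j$ are, the Kullback--Leibler divergence between these laws is
\[
\frac12\sum_{j=1}^n(\lambda_j-1-\log\lambda_j)\le\frac{n\eps^2}2,
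\]
because $-x-\log(1-x)\le x^2$ on $[0,1/2]$. By Pinsker's inequality the Le Cam distance is at most $\frac12\sqrt n\,\eps\lesssim n^{1/2-2\gamma}$. Together with the first step this proves the theorem. \qed

\begin{remark}
For $\gamma>1/2$ and the bounded classes of \cite{DK21}, even the third step can be skipped. Lemma~\ref{lem:red}, (W1), \eqref{eq:norm} and \eqref{eq:key} give directly
\[
\Delta_n(\Theta)\le\tfrac12\sqrt n\,\sup_f\|DF_f-PD\bar F_f\|_q\lesssim\sup_f\bigl(\sqrt n\,\|f-\bar f_n\|_2+n^{1/2-\gamma}\|\bar f_n\|_2\bigr).
\]
\end{remark}

\section{Proofs for Section~\ref{s:classes}}\label{app:B}

\subsection{Proof of Theorem~\ref{thm:sob}}

The ellipsoids decrease with $\beta$, so we may assume $\beta\le1$. By Theorem~\ref{thm:main} it is enough to show that
\begin{equation}\label{eq:sob}
\|f-\bar f_n\|_2^2=\int_0^{1/n}\sum_{i=1}^n|f(t_i-s)-f(t_i)|^2\,\dd s\lesssim n^{-2\beta}.
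\end{equation}
Fix $s\in[0,1/n]$ and put $w_k=e^{2\pi\mathrm iks}-1$, so that $|w_k|\le\min\{2,2\pi|k|/n\}$. Let $m$ run over the integers in $(-n/2,n/2]$. The discrete Parseval identity and the Cauchy--Schwarz inequality give
\[
\frac1n\sum_{i=1}^n|f(t_i-s)-f(t_i)|^2=\sum_m\Bigl|\sum_{k\in m+n\mathbb Z}\theta_kw_k\Bigr|^2
\le L^2\max_m\sum_{k\in m+n\mathbb Z}\frac{|w_k|^2}{(1+|k|)^{2\beta}} .
\]
In the last sum the term $k=m$ is at most $4\pi^2n^{-2\beta}$. The other terms add up to at most $4\sum_{j\ne0}(|j|n/2)^{-2\beta}\lesssim n^{-2\beta}$, since $\beta>1/2$. This proves \eqref{eq:sob}. \qed

\subsection{Proof of Theorem~\ref{thm:hol}}

We have $\|f-\bar f_n\|_2\le Ln^{-\alpha}$, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

Assumption~\ref{ass:1} clearly holds. The functions $\varphi$ and $F_\varphi(t)=t(1-2t)_+^2$ are Lipschitz continuous and vanish on $[1/2,1]$, and $q'$ is bounded below on $[0,3/4]$. So $d_i=0$ if $t_{i-1}\ge1/2$, while $|d_i|\lesssim1/n$ and $\tau_i\gtrsim1/n$ for the other $i$. Hence $A_n(f)\lesssim1/n$ on $\Theta$. The function $DF_\varphi=(F_\varphi+(1+t)\varphi)/q'$ vanishes on $[1/2,1]$ and is Lipschitz continuous, so also $B_n(f)\lesssim1/n$. Thus (i) and (ii) hold.

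Now let $n$ be even. Summing $1-8t_i+12t_i^2$ over $i\le n/2$ gives
\[
\bar F_\varphi(t_{n-1})=\bar F_\varphi(t_n)=\frac{2-n}{2n^2}.
\]
Moreover, $v_n^{-1}-v_{n-1}^{-1}=1/n$ and $\tau_n=n^{-5}$. Take the difference of the last two statistics in \eqref{eq:sums} and multiply it by $n^3$. For $f=c\varphi$ the result has law $\Nc(c(2-n)/2,\,1)$.

Let $f_n=n^{-3/4}\varphi$, and write $\Pb_{k,n}^f$ for the laws in $\E_{k,n}$. The statistic just constructed shows that $\|\Pb_{1,n}^{f_n}-\Pb_{1,n}^0\|_\TV\to1$ along even $n$. On the other hand, (W1) gives $\|\Pb_{2,n}^{f_n}-\Pb_{2,n}^0\|_\TV\le\frac12n^{-1/4}\|DF_\varphi\|_q\to0$. Markov kernels do not increase total variation, so
\[
2\,\delta(\E_{2,n},\E_{1,n})\ge\|\Pb_{1,n}^{f_n}-\Pb_{1,n}^0\|_\TV-\|\Pb_{2,n}^{f_n}-\Pb_{2,n}^0\|_\TV .
\]
The right-hand side tends to $1$ along even $n$. \qed

\end{document}
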